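\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}

\begin{document}

\title[Non-vanishing of twists at non-ordinary primes]{Non-vanishing of cyclotomic twists for $\GL_{2n}$ at non-ordinary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

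\begin{abstract}
Let $\pi$ be a regular algebraic cuspidal representation of $\GL_{2n}$ of symplectic type. We study the central values of its twists by Dirichlet characters of $p$-power conductor when the Panchishkin condition fails at $p$. Over $\QQ$, suppose that $\pi$ is unramified at $p$, that its Newton polygon meets its Hodge polygon at the vertex preceding the middle one, and that the two middle Satake parameters are distinct. If there is a non-central critical point, we prove that only finitely many of these central values vanish. In the non-ordinary case this was known in higher rank only when the two middle parameters add up to zero. We also give a version over totally real fields, a version for arbitrary weights, and a density statement for primes at which the two polygons are merely close. The main ingredient is a zero estimate for pairs of unbounded $p$-adic distributions.
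\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime and $F$ is a totally real field. Let $\pi$ be a unitary cuspidal automorphic representation of $\GL_{2n}$ over $F$ that is regular algebraic and of symplectic type. One expects that
\begin{equation}\label{eq:goal}
L(\pi\otimes\chi,\tfrac12)\neq0\quad\text{for all but finitely many $\chi$ of $p$-power conductor,}
\end{equation}
where $\chi$ runs over Dirichlet characters, composed with the norm from $F$ to $\QQ$. For elliptic modular forms this is a theorem of Rohrlich \cite{Roh84,Roh88}. Our aim is to prove \eqref{eq:goal} in arbitrary rank at a class of primes where the $p$-adic $L$-functions of $\pi$ are unbounded.

Analytic methods produce non-vanishing twists of varying conductor on $\GL_3$ and $\GL_4$ \cite{Luo,RY}. In arbitrary rank, the known results on \eqref{eq:goal} are $p$-adic. Dimitrov, Januszewski and Raghuram \cite{DJR} proved it when $\pi$ has a non-central critical point and satisfies the Panchishkin condition at $p$; see \cite{Jan} for Rankin--Selberg products and \cite{Gre} for the origin of the method. In that case the $p$-adic $L$-function is a non-zero measure, so it has finitely many zeros. Rockwood \cite{Roc} obtained the first non-ordinary cases. He assumes that the Newton and Hodge polygons agree away from the middle vertex and that the two middle Satake parameters add up to zero. The latter is the analogue of the condition $a_p=0$ in Pollack's work \cite{Pol}. Lei and Ray \cite{LR} constructed signed $p$-adic $L$-functions without it. However, a twisted $L$-value is then a linear combination of the values of two signed functions, with coefficients that depend on the twist, and the finiteness of their zeros no longer implies \eqref{eq:goal}.

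In \S\ref{sec:local} we prove a zero estimate that applies directly to a pair of unbounded distributions. We combine it with the $p$-adic $L$-functions of Barrera Salazar, Dimitrov and Williams \cite{BDW} in order to
\begin{itemize}
\item prove \eqref{eq:goal} without Pollack's condition, asking the two polygons to meet at a single vertex next to the middle one (Theorem~\ref{thm:main});
\item show in any weight that one non-zero central value forces almost all the others on the same branch to be non-zero, outside an explicit exceptional case (Theorem~\ref{thm:onevalue});
\item obtain non-vanishing for a positive density of conductors when the polygons are close but need not meet (Theorem~\ref{thm:main}).
\end{itemize}
We do not prove \eqref{eq:goal} at every non-ordinary prime. Appendix~\ref{app:compare} explains where the method stops.

\subsection{Setup and notation}

We fix an isomorphism $\CC\cong\overline{\QQ}_p$. We write $v$ and $|\cdot|$ for the $p$-adic valuation and absolute value, with $v(p)=1$ and $|p|=p^{-1}$.

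\subsubsection{Weights and slopes}\label{sss:weights}

That $\pi$ is of symplectic type means that it has a Shalika model with respect to a Hecke character $\eta$, which here has finite order. For each real embedding $\sigma$ of $F$, the weight $\lambda_{\sigma,1}\geq\cdots\geq\lambda_{\sigma,2n}$ of $\pi$ satisfies $\lambda_{\sigma,i}=-\lambda_{\sigma,2n+1-i}$. Put
\[
w=\min_\sigma\lambda_{\sigma,n},\qquad k=2w+1.
\]
The critical points of $L(\pi,s)$ are the $k$ numbers $j+\frac12$ with $-w\leq j\leq w$.

We assume that $\pi$ is unramified at all primes above $p$, and we fix a prime $\fp\mid p$ with $F_\fp=\Qp$. Let $\sigma_0$ be the real embedding that corresponds to $\fp$. We number the Satake parameters $\theta_1,\dots,\theta_{2n}$ of $\pi_\fp$ so that
\[
v(\theta_1)\leq\cdots\leq v(\theta_{2n}),\qquad \theta_i\theta_{2n+1-i}=\eta(\fp).
\]
For $1\leq i\leq n$, set
\[
b_i=\lambda_{\sigma_0,i}+n+\tfrac12-i,\qquad e_i=\sum_{l\leq i}\bigl(v(\theta_l)+b_l\bigr),
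\]
and let $e_0=0$. Thus $e_i$ is the height of the Newton polygon above the Hodge polygon at the $i$-th vertex. It is known that $e_i\geq0$; see \cite[\S8.2]{Hida} and \cite{Laf}. The Panchishkin condition at $\fp$ is the equality $e_n=0$. Our results depend on the number
\[
\delta(\pi)=\min(e_n,\,2e_{n-1}).
\]

The following hypotheses are in force in all statements about $\pi$.
\begin{itemize}
\item[(H.Reg)] $\theta_n\neq\theta_{n+1}$.
\item[(H.Wt)] $\lambda_{\sigma_0,n}=w$.
\item[(H.Ord)] At every prime $\fq\mid p$ other than $\fp$, the representation $\pi_\fq$ has an ordinary Shalika $Q$-refinement in the sense of \cite{BDW}.
\end{itemize}
The last two are empty when $F=\QQ$. The first is automatic when $e_n=0$.

\subsubsection{Distributions and power series}

Let $\Gamma_m=1+p^m\Zp$ and $\Gamma=\Gamma_1$. We write $x=\omega(x)\langle x\rangle$ for the decomposition $\Zp^\times=\Delta\times\Gamma$. For $m\geq2$, a character of $\Gamma$ has conductor $p^m$ if it is trivial on $\Gamma_m$ but not on $\Gamma_{m-1}$.

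Let $E$ be a finite extension of $\Qp(\mu_p)$, and let $r\geq1$ be the largest integer with $\mu_{p^r}\subset E$. An $E$-valued locally analytic distribution $\mu$ on $\Gamma$ has \emph{order $h$} if
\begin{equation}\label{eq:order}
\left|\int_{a\Gamma_m}\Bigl(\frac{x-a}{p^m}\Bigr)^{l}\,d\mu\right|\ll p^{mh}\qquad(a\in\Gamma,\ m\geq1,\ l\geq0).
\end{equation}
Constants implied by $\ll$ may depend on $E$ and on the distributions and power series under consideration. They never depend on $m$, or on the characters, roots of unity and exponents at which we evaluate.

Let $\calH\subset E[[T]]$ be the ring of series that converge on the open unit disc. Put $\rho_m=p^{-1/(p^{m-1}(p-1))}$, and let $\|G\|_m$ be the supremum of $G\in\calH$ on the disc $|z|\leq\rho_m$ in $\CC_p$. This norm is multiplicative and non-decreasing in $m$. If $G$ has no zero on the circle $|z|=\rho_m$, then $|G(z)|=\|G\|_m$ on that circle. We say that $G$ is $O(\log^h)$ if $\|G\|_m\ll p^{mh}$.

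Let $\Phi_l$ be the $p^l$-th cyclotomic polynomial in $1+T$. Then $\|\Phi_l\|_m$ equals $p^{-p^{l-m}}$ for $l\leq m$ and $p^{-1}$ for $l\geq m$. For a set $S$ of positive integers, let $S(m)$ be the number of its elements that are at most $m$. The product $\ell_S=\prod_{l\in S}(\Phi_l/p)$ converges in $\calH$, and
\begin{equation}\label{eq:log}
p^{S(m)-2}\leq\|\ell_S\|_m\leq p^{S(m)}.
\end{equation}
In particular, a non-zero $G\in\calH$ that vanishes to order $k$ at the zeros of $\ell_S$ satisfies $\|G\|_m\gg p^{kS(m)}$.

\subsection{Statements of the results}

\begin{theorem}[Theorem~\ref{thm:main}(i) below]\label{thm:introA}
Suppose that $w\geq1$ and that $e_{n-1}=0$ or $e_n=0$. Then $L(\pi\otimes\chi,\frac12)\neq0$ for all but finitely many Dirichlet characters $\chi$ of $p$-power conductor.
\end{theorem}

The case $e_n=0$ is the theorem of \cite{DJR}. In the case $e_{n-1}=0$ there is no restriction on $e_n$ or on $e_1,\dots,e_{n-2}$, and no bound on the weight in terms of $p$.

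\begin{theorem}[Theorem~\ref{thm:onevalue} below]\label{thm:introB}
Let $w\geq0$ be arbitrary and suppose that $e_{n-1}=0$. Let $\chi_0$ be a Dirichlet character of $p$-power conductor such that $L(\pi\otimes\chi_0,\frac12)\neq0$. Assume either that $\theta_n+\theta_{n+1}\neq0$, or that $\chi_0=1$ and $\eta(\fp)\neq-1$. Then $L(\pi\otimes\chi_0\chi,\frac12)\neq0$ for all but finitely many characters $\chi$ of $\Gamma$ of finite order.
\end{theorem}

\begin{theorem}[Theorem~\ref{thm:main}(ii) below]\label{thm:introC}
Suppose that $w\geq1$ and $\delta(\pi)<1$. For all but at most $\delta(\pi)M+O(1)$ integers $m\leq M$, there is a Dirichlet character $\chi$ of conductor $p^m$ with $L(\pi\otimes\chi,\frac12)\neq0$.
\end{theorem}

\begin{remark}
For the spin $L$-function of a vector-valued Siegel eigenform of genus two, the slope hypothesis of Theorem~\ref{thm:introA} holds as soon as the eigenvalue of $T(p)$ is a $p$-adic unit. For the degree six $L$-function of $f\times\Ad g$, where $g$ has larger weight than $f$, it holds when $g$ is ordinary, whatever the slope of $f$. See \S\ref{ss:examples}.
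\end{remark}

\section{A zero estimate for unbounded distributions}\label{sec:local}

We shall attach to a pair of distributions a non-zero power series that is small at a root of unity whenever the distributions are small at a character. The series is a determinant divided by its forced zeros. That such a determinant is a power of the logarithm times a bounded series is familiar from non-ordinary Iwasawa theory \cite{PR,Spr,LLZ,BL}. Our determinant is built from translates under $\Gamma$; compare the use of the infinitesimal action of $\Gamma$ in Berger's work on universal norms \cite{Ber}. The passage from multiplicative to additive characters follows Sinnott \cite{Sin}.

\subsection{Values at roots of unity}

\begin{lemma}\label{lem:basis}
Let $m\geq r$ and let $\xi$ be a primitive $p^m$-th root of unity. For all $c_i\in E$,
\[
\max_{0\leq i<p^{m-r}}|c_i|\ll\Bigl|\sum_{0\leq i<p^{m-r}}c_i\xi^i\Bigr|.
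\]
\end{lemma}
\begin{proof}
Let $K=\Qp(\mu_{p^r})$. The powers $\xi^i$ in the sum form a basis of the ring of integers of $K(\xi)$ over that of $K$. Hence the inequality holds with constant $p$ when all $c_i$ lie in $K$.

By the choice of $r$, the fields $E$ and $K(\xi)$ are linearly disjoint over $K$. Fix a $K$-basis $(u_l)$ of $E$ with trace-dual basis $(u_l^*)$, and write $c_i=\sum_lc_{i,l}u_l$. Then
\[
\sum_ic_{i,l}\xi^i=\operatorname{Tr}_{E(\xi)/K(\xi)}\Bigl(u_l^*\sum_ic_i\xi^i\Bigr).
\]
The trace does not increase absolute values, so the general case follows.
\end{proof}

\begin{lemma}\label{lem:series}
Let $0\leq\delta<1$, and let $G\in\calH$ be non-zero and $O(\log^\delta)$.
\begin{itemize}
\item[(a)] If $\delta=0$, then $|G(\zeta-1)|\gg1$ for all but finitely many $\zeta\in\mu_{p^\infty}$.
\item[(b)] Let $\varepsilon_m$ be the maximum of $|G(\zeta-1)|$ over the primitive $p^m$-th roots of unity. If $S$ is a set of positive integers along which $\varepsilon_m\to0$, then $S(M)\leq\delta M+O(1)$.
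\end{itemize}
\end{lemma}
\begin{proof}
In (a) the coefficients of $G$ are bounded, and we apply the Weierstrass preparation theorem.

For (b), let $P_m=\sum_{0\leq a<p^m}\nu_m(a)(1+T)^a$ be the remainder of $G$ on division by $(1+T)^{p^m}-1$. We regard $\nu_m$ as a function on $\ZZ/p^m\ZZ$ and put $N_m=\max_a|\nu_m(a)|$. The roots of the divisor lie in the disc of radius $\rho_m$, so $\|P_m\|_m\leq\|G\|_m$. As $\rho_m^{-p^m}\leq p^2$, this gives
\begin{equation}\label{eq:Nm}
N_m\ll p^{\delta m}.
\end{equation}
The value $\nu_{m-1}(a)$ is the sum of $\nu_m$ over the lifts of $a$, so $N_m\geq N_{m-1}$. If all $N_m$ were zero, then $G$ would vanish at $\zeta-1$ for every $\zeta\in\mu_{p^\infty}$, and we would have $\|G\|_m\gg p^m$. Therefore $N_m\gg1$ for large $m$.

Let $m>r$, let $\zeta$ be a primitive $p^m$-th root of unity and put $\xi=\zeta^{p^{m-r}}\in E$. Then
\[
G(\zeta-1)=\sum_{0\leq a<p^{m-r}}\zeta^a\sum_{s\bmod p^r}\nu_m(a+sp^{m-r})\xi^s.
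\]
By Lemma~\ref{lem:basis} the inner sums are $\ll\varepsilon_m$. The same then holds for every $a$, since adding $p^{m-r}$ to $a$ multiplies the inner sum by $\xi^{-1}$. Summing over all primitive $p^r$-th roots of unity $\xi$, we find
\[
|p^r\nu_m(a)-p^{r-1}\nu_{m-1}(a)|\ll\varepsilon_m.
\]
It follows that $N_m\geq pN_{m-1}$ for all large $m\in S$. Hence $N_M\gg p^{S(M)}$ for large $M$, and we conclude by \eqref{eq:Nm}.
\end{proof}

\subsection{Partial Amice transforms}

In this subsection, $\mu$ is a distribution of order $h$ and $\alpha\in E$ has valuation $h$.

\begin{defn}
For $g\in\Gamma$, let
\[
A_g(\mu)=\int_{g^{-1}\Gamma_r}(1+T)^{gx}\,d\mu(x)\in\calH.
\]
\end{defn}

The Amice transform is injective, so $\mu=0$ if and only if $A_g(\mu)=0$ for all $g$. For $u\in\Gamma_r$, the definition gives
\begin{equation}\label{eq:equivariance}
A_{ug}(\mu)(T)=A_g(\mu)\bigl((1+T)^u-1\bigr).
\end{equation}

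\begin{lemma}\label{lem:growth}
The series $A_g(\mu)$ is $O(\log^h)$.
\end{lemma}
\begin{proof}
Let $m\geq r$ and $|z|\leq\rho_m$. Then $|(1+z)^{p^m}-1|\leq p^{-p/(p-1)}$. On each coset $a\Gamma_m$, the function $x\mapsto(1+z)^{gx}$ is therefore a convergent power series in $(x-a)/p^m$ with integral coefficients. Now apply \eqref{eq:order}.
\end{proof}

Let $m\geq2r$ and let $\chi$ be a character of $\Gamma$ of conductor $p^m$. We call a primitive $p^m$-th root of unity $\zeta$ \emph{adapted to $\chi$} if
\[
\chi(y)=\zeta^{y-1}\qquad\text{for all }y\in\Gamma_{m-r}.
\]
The map $y\mapsto y-1$ is an isomorphism from $\Gamma_{m-r}/\Gamma_m$ onto $p^{m-r}\ZZ/p^m\ZZ$. Hence every such $\chi$ has an adapted root of unity, and every primitive $p^m$-th root of unity is adapted to some $\chi$.

\begin{proposition}\label{prop:small}
Let $\chi$ have conductor $p^m$ with $m\geq2r$, and let $\zeta$ be adapted to $\chi$. For all $j\in\ZZ$ and $g\in\Gamma$,
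\[
|\alpha^mA_g(\mu)(\zeta-1)|\ll\max\bigl(|\alpha^m\mu(\chi x^j)|,\ p^{-m}\bigr).
\]
\end{proposition}
\begin{proof}
Define $f_j:\Gamma/\Gamma_m\to E$ by $f_j(a)=\alpha^m\int_{a\Gamma_m}x^j\,d\mu$, and let
\[
c_j(a)=\sum_{y\in\Gamma_{m-r}/\Gamma_m}\chi(y)f_j(ay).
\]
We have $c_j(a)\in E$ because $\chi(\Gamma_{m-r})=\mu_{p^r}$. Let $\gamma=1+p$. Then $\chi(\gamma)$ is a primitive $p^{m-1}$-th root of unity and
\[
\alpha^m\mu(\chi x^j)=\sum_{0\leq i<p^{m-1-r}}\chi(\gamma)^i\,c_j(\gamma^i).
\]
The absolute value $|c_j(a)|$ depends only on $a\Gamma_{m-r}$. So Lemma~\ref{lem:basis} gives
\begin{equation}\label{eq:cj}
|c_j(a)|\ll|\alpha^m\mu(\chi x^j)|\qquad(a\in\Gamma).
\end{equation}

Let $y\in\Gamma_{m-r}$. On $ay\Gamma_m$, the function $x^j-a^j$ is a power series in $(x-ay)/p^m$ with coefficients in $p^{m-r}\Zp$. By \eqref{eq:order}, we have $|f_j(ay)-a^jf_0(ay)|\ll p^{-m}$, and therefore
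\begin{equation}\label{eq:manin}
|c_j(a)-a^jc_0(a)|\ll p^{-m}.
\end{equation}

Finally, if $x\in\Gamma_r$ and $y\in\Gamma_{m-r}$, then $\zeta^{xy}=\zeta^x\chi(y)^x=\zeta^x\chi(y)$. Letting $x$ run over representatives of $\Gamma_r/\Gamma_{m-r}$, we obtain
\[
\alpha^mA_g(\mu)(\zeta-1)=\sum_x\zeta^x\,c_0(g^{-1}x).
\]
The proposition follows from \eqref{eq:cj} and \eqref{eq:manin}.
\end{proof}

The root of unity $\zeta$ does not depend on $g$. Thus one small value of $\mu$ makes all the series $A_g(\mu)$ small at the same point.

\subsection{The determinant of a matched pair}

\begin{defn}\label{def:matched}
Let $k\geq1$ be an integer and let $\alpha_1,\alpha_2\in E^\times$ be integral. Two distributions $\mu_1,\mu_2$ of orders $v(\alpha_1),v(\alpha_2)$ form a \emph{matched pair of weight $k$} if
\begin{equation}\label{eq:matched}
\alpha_1^m\mu_1(\chi x^j)=\alpha_2^m\mu_2(\chi x^j)
\end{equation}
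for all $m\geq2$, all $\chi$ of conductor $p^m$ and all $0\leq j<k$. The \emph{excess} of the pair is $v(\alpha_1\alpha_2)-k$. The pair is \emph{independent} if $\mu_1$ and $\mu_2$ are linearly independent over $E$.
\end{defn}

We fix a matched pair and abbreviate $A_g(\mu_i)$ to $A_{i,g}$.

\begin{lemma}\label{lem:jets}
Let $m>r$. If a distribution $\mu$ satisfies $\mu(\chi x^j)=0$ for all $\chi$ of conductor $p^m$ and all $0\leq j<k$, then $\Phi_m^k$ divides $A_g(\mu)$ for every $g$. In particular, $\Phi_m^k$ divides $\alpha_2^mA_{2,g}-\alpha_1^mA_{1,g}$.
\end{lemma}
\begin{proof}
Let $\zeta$ be a primitive $p^m$-th root of unity and $\partial=(1+T)\frac{d}{dT}$. Then
\[
\partial^jA_g(\mu)(\zeta-1)=g^j\mu(\phi\,x^j),
\]
where $\phi(x)=\zeta^{gx}$ on $g^{-1}\Gamma_r$ and $\phi=0$ elsewhere. The function $\phi$ factors through $\Gamma/\Gamma_m$, and its sum over each coset of $\Gamma_{m-1}/\Gamma_m$ is zero. It is therefore a linear combination of characters of conductor $p^m$. So the derivatives above vanish for $j<k$.
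\end{proof}

\begin{lemma}\label{lem:nonzero}
If the pair is independent, there are $g,g'\in\Gamma$ such that
\[
A_{1,g}A_{2,g'}-A_{2,g}A_{1,g'}\neq0.
\]
\end{lemma}
\begin{proof}
Suppose that all these determinants vanish. Choose $g_0$ with $A_{1,g_0}\neq0$ and let $R=A_{2,g_0}/A_{1,g_0}\in E((T))$. Then $A_{2,g}=R\,A_{1,g}$ for every $g\in\Gamma$. Taking $g=ug_0$ with $u=1+p^r$, we deduce from \eqref{eq:equivariance} that $R((1+T)^u-1)=R(T)$.

Expand $R=\sum_lR_lt^l$ as a Laurent series in $t=\log(1+T)$. The last identity says that $u^lR_l=R_l$ for all $l$. Hence $R$ is a constant $c\in E$. But then $A_g(\mu_2-c\mu_1)=0$ for all $g$, so $\mu_2=c\mu_1$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:aux}
Suppose that the pair is independent, of excess $\delta\geq0$. There is a non-zero $G\in\calH$, which is $O(\log^\delta)$, such that
\begin{equation}\label{eq:aux}
|G(\zeta-1)|\ll p^{\delta m}\max\bigl(|\alpha_1^m\mu_1(\chi x^j)|,\ p^{-m}\bigr)
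\end{equation}
whenever $\chi$ has conductor $p^m$ with $m\geq2r$, $\zeta$ is adapted to $\chi$, and $j\in\ZZ$.
\end{proposition}
\begin{proof}
Let $D$ be a non-zero determinant as in Lemma~\ref{lem:nonzero}. For $m>r$, put
\[
U_g=\alpha_1^mA_{1,g},\qquad W_g=(\alpha_2^mA_{2,g}-\alpha_1^mA_{1,g})/\Phi_m^k,
\]
and define $U_{g'}$ and $W_{g'}$ in the same way. These four series depend on $m$, and they lie in $\calH$ by Lemma~\ref{lem:jets}. Since $\|\Phi_m\|_m=p^{-1}$, Lemma~\ref{lem:growth} shows that their norms $\|\cdot\|_m$ are $\ll1$. We have
\[
(\alpha_1\alpha_2)^mD=\Phi_m^k\,(U_gW_{g'}-U_{g'}W_g).
\]

In particular $\Phi_m^k$ divides $D$ for every $m>r$. Let $\ell=\prod_{l>r}(\Phi_l/p)$ and set $G=D/\ell^k$, a non-zero element of $\calH$. Then
\begin{equation}\label{eq:det}
(\alpha_1\alpha_2)^m\,(\ell/\Phi_m)^k\,G=U_gW_{g'}-U_{g'}W_g.
\end{equation}
Here $|\alpha_1\alpha_2|^m=p^{-(k+\delta)m}$, and $\|\ell/\Phi_m\|_m\gg p^m$ by \eqref{eq:log}. Taking norms in \eqref{eq:det} gives $\|G\|_m\ll p^{\delta m}$.

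The series $\ell/\Phi_m$ has no zero on the circle of radius $\rho_m$, so its absolute value at $\zeta-1$ is also $\gg p^m$. Evaluating \eqref{eq:det} at $\zeta-1$, we get
\[
|G(\zeta-1)|\ll p^{\delta m}\max\bigl(|U_g(\zeta-1)|,\,|U_{g'}(\zeta-1)|\bigr).
\]
Proposition~\ref{prop:small} now yields \eqref{eq:aux}.
\end{proof}

\begin{theorem}\label{thm:zero}
Let $0\leq\delta<1$. Assume one of the following:
\begin{itemize}
\item[(a)] $\mu_1$ is a non-zero distribution of order $\delta=v(\alpha_1)$;
\item[(b)] $(\mu_1,\mu_2)$ is an independent matched pair of excess $\delta$.
\end{itemize}
Let $j\in\ZZ$.
\begin{itemize}
\item[(i)] If $\delta=0$, then $1\ll|\alpha_1^m\mu_1(\chi x^j)|\ll1$ for all large $m$ and all $\chi$ of conductor $p^m$.
\item[(ii)] Let $S$ be the set of $m\geq2$ such that $\mu_1(\chi x^j)=0$ for every $\chi$ of conductor $p^m$. Then $S(M)\leq\delta M+O(1)$.
\end{itemize}
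\end{theorem}
\begin{proof}
In both cases there is a non-zero $G$ that is $O(\log^\delta)$ and satisfies \eqref{eq:aux}. In case (b) this is Proposition~\ref{prop:aux}. In case (a) we take any non-zero $A_g(\mu_1)$ and use Lemma~\ref{lem:growth} and Proposition~\ref{prop:small}.

If $\delta=0$, the left side of \eqref{eq:aux} is $\gg1$ for large $m$ by Lemma~\ref{lem:series}(a). This proves the lower bound in (i), and the upper bound follows from \eqref{eq:order}.

For large $m\in S$, the inequality \eqref{eq:aux} gives $|G(\zeta-1)|\ll p^{(\delta-1)m}$ for every primitive $p^m$-th root of unity $\zeta$. Part (ii) therefore follows from Lemma~\ref{lem:series}(b).
\end{proof}

\subsection{Criteria for independence}

\begin{lemma}\label{lem:indep}
Let $(\mu_1,\mu_2)$ be a matched pair of weight $k$, with $\alpha_1\neq\alpha_2$ and $\mu_1\neq0$.
\begin{itemize}
\item[(a)] Suppose that for two consecutive values of $m$ there are $\chi$ of conductor $p^m$ and $0\leq j<k$ with $\mu_1(\chi x^j)\neq0$. Then the pair is independent.
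\item[(b)] Suppose that the excess is zero, that $v(\alpha_1)\leq v(\alpha_2)$, and that the pair is not independent. Then $\alpha_2=-\alpha_1$ and $\mu_2=\pm\mu_1$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $\mu_2=c\mu_1$, and let $S$ be the set of $m\geq2$ with $\alpha_1^m\neq c\alpha_2^m$. By \eqref{eq:matched}, we have $\mu_1(\chi x^j)=0$ for $0\leq j<k$ whenever $\chi$ has conductor $p^m$ with $m\in S$. As $\alpha_1\neq\alpha_2$, the set $S$ contains at least one of any two consecutive integers $m\geq2$. This proves (a).

For (b), choose $g$ with $A_{1,g}\neq0$. By Lemma~\ref{lem:jets}, this series is divisible by $\Phi_m^k$ for all $m\in S$ with $m>r$. So \eqref{eq:log} and Lemma~\ref{lem:growth} give
\[
kS(M)\leq v(\alpha_1)M+O(1)\leq\tfrac k2M+O(1).
\]
Thus $(\alpha_1/\alpha_2)^m=c$ for a set of $m$ of lower density at least $\frac12$. It follows that $\alpha_1/\alpha_2$ is a root of unity of order at most two. Hence $\alpha_1/\alpha_2=-1$ and $c=\pm1$.
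\end{proof}

\section{Central values}\label{sec:global}

We return to the representation $\pi$ and the hypotheses of \S\ref{sss:weights}.

\subsection{Refinements}

Let $Q\subset\GL_{2n}$ be the parabolic subgroup of type $(n,n)$. The eigenvalues of the integrally normalized operator $U_\fp^\circ$ on the $Q$-parahoric invariants of $\pi_\fp$ are
\[
\alpha(I)=p^{\,b_1+\cdots+b_n}\prod_{i\in I}\theta_i,
\]
where $I$ runs over the subsets of $\{1,\dots,2n\}$ of size $n$. Suppose that $I$ contains exactly one element of each pair $\{i,2n+1-i\}$ and that $\alpha(I)$ is a simple eigenvalue. Then $\alpha(I)$ defines a Shalika $Q$-refinement \cite[Definition~3.5 and Lemma~3.6]{DJR}. By (H.Wt), it has non-critical slope in the sense of \cite{BDW} when $v(\alpha(I))<k$.

We shall use
\[
\alpha_1=\alpha(\{1,\dots,n-1,n\}),\qquad\alpha_2=\alpha(\{1,\dots,n-1,n+1\}).
\]
They are distinct by (H.Reg). Since $b_n=k/2$ and $v(\theta_{n+1})=-v(\theta_n)\geq0$, we have
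\begin{equation}\label{eq:slopes}
e_n=v(\alpha_1)\leq v(\alpha_2),\qquad v(\alpha_1\alpha_2)=k+2e_{n-1}.
\end{equation}

\begin{lemma}\label{lem:refinements}
Suppose that $\delta(\pi)<1$. Then $\alpha_1$ defines a Shalika $Q$-refinement of non-critical slope. If $2e_{n-1}<e_n$, the same holds for $\alpha_2$.
\end{lemma}
\begin{proof}
If $e_n\leq2e_{n-1}$, then $v(\alpha_1)=\delta(\pi)<1\leq k$. Otherwise \eqref{eq:slopes} gives $v(\alpha_1)\leq v(\alpha_2)<k$.

To prove simplicity, it now suffices to show that $v(\alpha(I))>k$ for every subset $I$ other than the two above. Such an $I$ exists only if $n\geq2$. Either its two largest elements are $n$ and $n+1$, or its largest element is at least $n+2$. We have $v(\theta_n\theta_{n+1})=v(\theta_{n-1}\theta_{n+2})=0$, so in both cases
\[
\sum_{i\in I}v(\theta_i)\geq\sum_{i\leq n-2}v(\theta_i).
\]
Therefore $v(\alpha(I))\geq e_{n-2}+b_{n-1}+b_n\geq k+1$.
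\end{proof}

\subsection{$p$-adic $L$-functions}

Let $\mathcal{G}$ be the Galois group of the maximal abelian extension of $F$ unramified outside $p\infty$, and let $\chi_{\mathrm{cyc}}:\mathcal{G}\to\Zp^\times$ be the cyclotomic character. Let $\fq\mid p$ have norm $q$, and let $\chi$ be a finite order character of $\mathcal{G}$ whose conductor has exponent $m_\fq$ at $\fq$. For a Satake parameter $\theta$ of $\pi_\fq$ and $j\in\ZZ$, put
\[
\calE_\fq(\theta,\chi,j)=
\begin{cases}
\bigl(\theta^{-1}q^{j-1/2}\bigr)^{m_\fq}&\text{if }m_\fq>0,\\[4pt]
\dfrac{1-\theta^{-1}\chi(\fq)^{-1}q^{j-1/2}}{1-\theta\chi(\fq)q^{-j-1/2}}&\text{if }m_\fq=0.
\end{cases}
\]
The complex absolute value of $\theta$ lies strictly between $q^{-1/2}$ and $q^{1/2}$ \cite[Corollary~2.5]{JS}. So these factors are finite and non-zero, and so are the Euler factors of $L(\pi\otimes\chi,j+\frac12)$ at the primes above $p$.

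We need the following result. Its case of unramified characters uses \cite{BDGJW}.

\begin{theorem}[{\cite[Theorem~A]{BDW}}]\label{thm:BDW}
For each $\fq\mid p$, choose a Shalika $Q$-refinement of $\pi_\fq$ of non-critical slope. Let $\Theta_\fq$ be the corresponding collection of $n$ Satake parameters, and $\alpha_\fq$ the eigenvalue of $U_\fq^\circ$. There is a distribution $\calL$ on $\mathcal{G}$, with values in a finite extension of $\Qp$, which is admissible of growth $\sum_\fq e(\fq/p)\,v(\alpha_\fq)$ and satisfies
\[
\calL(\chi\chi_{\mathrm{cyc}}^j)=\kappa(\chi,j)\cdot\prod_{\fq\mid p}\prod_{\theta\in\Theta_\fq}\calE_\fq(\theta,\chi,j)\cdot L^{(p)}(\pi\otimes\chi,j+\tfrac12)
\]
for all $\chi$ of finite order and all $-w\leq j\leq w$. Here $L^{(p)}$ is the finite part of the $L$-function without its factors above $p$, and
\[
\kappa(\chi,j)=A\,\tau(\chi)^n\,\mathrm{N}(\mathfrak{d})^{jn}\,e_\infty(\pi,\chi,j)/\Omega_\pi^\epsilon\neq0.
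\]
In this formula $A\in\QQ^\times$, $\tau(\chi)$ is the Gauss sum, $\mathfrak{d}$ is the different of $F$, $e_\infty$ is the modified Euler factor at infinity, and $\Omega_\pi^\epsilon$ is a period attached to $\pi$ and the sign $\epsilon$ of $\chi\chi_{\mathrm{cyc}}^j\eta$.
\end{theorem}

We use the same constant $A$ and the same periods for all refinements, so that $\kappa(\chi,j)$ does not depend on the refinement.

Assume from now on that $\delta(\pi)<1$. At the primes $\fq\neq\fp$ we take the refinements given by (H.Ord). Let $\calL_1$ be the distribution obtained by choosing $\alpha_1$ at $\fp$. If $2e_{n-1}<e_n$, let $\calL_2$ be the one obtained by choosing $\alpha_2$. We push both forward to $\Zp^\times$ along $\chi_{\mathrm{cyc}}$, and we identify Dirichlet characters of $p$-power conductor with characters of $\Zp^\times$ accordingly.

Fix a character $\psi$ of $\Delta$. For $E$ large enough, the formula
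\[
\mu_i^\psi(f)=\int_{\Zp^\times}\psi(\omega(x))\,\langle x\rangle^{-w}f(\langle x\rangle)\,d\calL_i(x)
\]
defines an $E$-valued distribution on $\Gamma$ of order $v(\alpha_i)$.

\begin{proposition}\label{prop:pair}
Let $\chi$ be a finite order character of $\Gamma$ and let $-w\leq j\leq w$. Then
\begin{equation}\label{eq:iff}
\mu_1^\psi(\chi x^{w+j})=0\iff L(\pi\otimes\psi\omega^{-j}\chi,\ j+\tfrac12)=0.
\end{equation}
If $2e_{n-1}<e_n$, then $(\mu_1^\psi,\mu_2^\psi)$ is a matched pair of weight $k$ and excess $\delta(\pi)$.
\end{proposition}
\begin{proof}
We have $\mu_i^\psi(\chi x^{w+j})=\calL_i(\psi\omega^{-j}\chi\cdot x^j)$, so Theorem~\ref{thm:BDW} gives \eqref{eq:iff}.

Suppose that $\chi$ has conductor $p^m$ with $m\geq2$. As $F_\fp=\Qp$, the character $\psi\omega^{-j}\chi$ has conductor exponent $m$ at $\fp$. The interpolation formulae for $\calL_1$ and $\calL_2$ then differ only in that the first contains $\theta_n^{-m}$ where the second contains $\theta_{n+1}^{-m}$. Since $\alpha_1/\alpha_2=\theta_n/\theta_{n+1}$, and $w+j$ runs from $0$ to $k-1$, we obtain \eqref{eq:matched}. The excess is $2e_{n-1}=\delta(\pi)$ by \eqref{eq:slopes}.
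\end{proof}

\subsection{Non-vanishing of twists}

\begin{theorem}\label{thm:main}
Suppose that $w\geq1$ and $\delta(\pi)<1$. Let $\psi$ be a character of $\Delta$.
\begin{itemize}
\item[(i)] If $\delta(\pi)=0$, then $L(\pi\otimes\psi\chi,\frac12)\neq0$ for all but finitely many finite order characters $\chi$ of $\Gamma$.
\item[(ii)] There are at most $\delta(\pi)M+O(1)$ integers $m\leq M$ such that $L(\pi\otimes\psi\chi,\frac12)=0$ for all characters $\chi$ of $\Gamma$ of conductor $p^m$.
\end{itemize}
\end{theorem}
\begin{proof}
The Euler product of a unitary cuspidal representation converges absolutely for $\operatorname{Re}s>1$ \cite[Theorem~5.3]{JS}, so no twist of $L(\pi,s)$ vanishes at $s=\frac32$. Since $w\geq1$, we may take $j=1$ in \eqref{eq:iff}. We find that $\mu_1^\psi(\chi x^{w+1})\neq0$ for every $\chi$.

If $e_n\leq2e_{n-1}$, then $\mu_1^\psi$ is a non-zero distribution of order $v(\alpha_1)=\delta(\pi)$. If $2e_{n-1}<e_n$, the matched pair of Proposition~\ref{prop:pair} is independent by Lemma~\ref{lem:indep}(a). In either case Theorem~\ref{thm:zero} applies with $\delta=\delta(\pi)$. We use it with the exponent $w$, and conclude by \eqref{eq:iff} with $j=0$.
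\end{proof}

There are only $p-1$ characters $\psi$, so Theorems~\ref{thm:introA} and~\ref{thm:introC} follow.

\begin{remark}
Theorem~\ref{thm:zero}(i) also determines the valuations of the central values up to a bounded error. Take $F=\QQ$ in Theorem~\ref{thm:main}(i). A Gauss sum of conductor $p^m$ with $m\geq2$ has valuation $m/2$. Hence, for $\chi$ of large conductor $p^m$,
\[
v\bigl(L(\pi\otimes\chi,\tfrac12)/\Omega_\pi^\epsilon\bigr)=-(b_1+\cdots+b_n)\,m+O(1).
\]
\end{remark}

\begin{theorem}\label{thm:onevalue}
Suppose that $\delta(\pi)=0$ and that $L(\pi\otimes\chi_0,\frac12)\neq0$ for a Dirichlet character $\chi_0$ of $p$-power conductor. Assume either that $\theta_n+\theta_{n+1}\neq0$, or that $\chi_0=1$ and $\eta(\fp)\neq-1$. Then $L(\pi\otimes\chi_0\chi,\frac12)\neq0$ for all but finitely many finite order characters $\chi$ of $\Gamma$.
\end{theorem}
\begin{proof}
Let $\psi=\chi_0|_\Delta$. By \eqref{eq:iff}, we have $\mu_1^\psi\neq0$. If $e_n=0$, we apply case (a) of Theorem~\ref{thm:zero}. Otherwise $e_{n-1}=0<e_n$, and by case (b) it is enough to show that the pair $(\mu_1^\psi,\mu_2^\psi)$ is independent.

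Suppose that it is not. By Lemma~\ref{lem:indep}(b), we have $\theta_{n+1}=-\theta_n$ and $\mu_2^\psi=\pm\mu_1^\psi$. Our hypothesis then says that $\chi_0=1$ and $\eta(\fp)\neq-1$. Put $a=\theta_np^{-1/2}$ and $u=\theta_n^{-1}p^{-1/2}$. We evaluate both distributions at $x^w$ by Theorem~\ref{thm:BDW} and cancel the common non-zero factors. This gives
\[
\frac{1+u}{1+a}=\pm\frac{1-u}{1-a}.
\]
The minus sign forces $au=1$, whereas $au=1/p$. The plus sign forces $a=u$, so that $\eta(\fp)=-\theta_n^2=-1$. Both are contradictions.
\end{proof}

\subsection{Examples}\label{ss:examples}

In both examples $F=\QQ$.

\begin{corollary}
Let $\Psi$ be a Siegel cuspidal eigenform of genus two, level prime to $p$ and weight $(k_1,k_2)$, where $k_1>k_2\geq3$ and $k_1\equiv k_2\pmod2$. Suppose that its transfer to $\GL_4$ is cuspidal, that its spin Hecke polynomial at $p$ has distinct roots, and that its $T(p)$-eigenvalue is a $p$-adic unit. Then the central value of the spin $L$-function of $\Psi$ twisted by $\chi$ is non-zero for all but finitely many $\chi$ of $p$-power conductor.
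\end{corollary}
\begin{proof}
Let $\pi$ be the unitary transfer. We have $n=2$, $w=(k_1-k_2)/2\geq1$ and $b_1=(k_1+k_2-3)/2$. The $T(p)$-eigenvalue is $p^{b_1}(\theta_1+\cdots+\theta_4)$. As it is a unit, $v(\theta_1)\leq-b_1$. Hence $e_1=0$, and Theorem~\ref{thm:introA} applies.
\end{proof}

\begin{corollary}
Let $f$ and $g$ be non-CM newforms of levels prime to $p$ and weights $2\leq k_f<k_g$. Suppose that $f$ has trivial character, that $a_p(f)^2\neq4p^{k_f-1}$, and that $g$ is ordinary at $p$.
\begin{itemize}
\item[(a)] If $k_f\geq4$, then $L(f\times\Ad g\otimes\chi,\frac12)\neq0$ for all but finitely many $\chi$ of $p$-power conductor.
\item[(b)] If $k_f=2$ and $L(f\times\Ad g,\frac12)\neq0$, the same holds for all but finitely many finite order characters $\chi$ of $\Gamma$.
\end{itemize}
\end{corollary}
\begin{proof}
Let $\pi=f\boxtimes\Ad g$ be the functorial product on $\GL_6$ \cite{KS}. It is cuspidal by \cite{RW}, because $f$ is not dihedral and $\Ad g$ is not a twist of $\Ad f$. Away from finitely many places, its exterior square $L$-function is
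\[
\zeta(s)\,L(\mathrm{Sym}^4g\otimes\omega_g^{-2},s)\,L(\Ad f\times\Ad g,s),
\]
where $\omega_g$ is the central character of $g$. The last two factors do not vanish at $s=1$ \cite{Kim,Sha}. So $\pi$ is of symplectic type with $\eta=1$. It is regular algebraic, with
\[
b_1=k_g-1+\tfrac{k_f-1}2,\qquad b_2=k_g-1-\tfrac{k_f-1}2,\qquad b_3=\tfrac{k_f-1}2.
\]

The Satake parameters of $\Ad g$ have valuations $0$ and $\pm(k_g-1)$. Those of $f$ have valuations $\pm s$ with $0\leq s\leq(k_f-1)/2$. Therefore $v(\theta_1\theta_2)=-2(k_g-1)$, which means that $e_2=0$. The middle parameters $\theta_3,\theta_4$ are those of $f$, so (H.Reg) holds. As $w=(k_f-2)/2$, the two assertions follow from Theorems~\ref{thm:introA} and~\ref{thm:introB}.
\end{proof}

\appendix

\section{Comparison with the works of Rockwood and Lei--Ray}\label{app:compare}

\subsection{Signed $p$-adic $L$-functions}

Let $F=\QQ$. The bounded $p$-adic $L$-functions of \cite{Roc} and \cite{LR} are constructed under the assumption $e_1=\cdots=e_{n-1}=0$, of which we use only the last equality.

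Rockwood assumes in addition that $\alpha_2=-\alpha_1$. By \eqref{eq:matched}, the distributions $\mu_1+\mu_2$ and $\mu_1-\mu_2$ then vanish at alternate conductors. After division by Pollack's half-logarithms they become bounded, and each twisted $L$-value is a non-zero multiple of a value of one of the two quotients. In this case, a matched pair with $\mu_1\neq0$ is independent exactly when both quotients are non-zero, by Lemma~\ref{lem:indep}(b).

Lei and Ray write $(\mu_1,\mu_2)$ as a logarithmic matrix applied to two bounded functions, at least one of which is non-zero. Their hypotheses include a Fontaine--Laffaille condition and a general position condition on the Hodge filtration. Proposition~\ref{prop:aux} needs neither, since the bounded series $G$ is made from $\mu_1$ and $\mu_2$ alone.

\subsection{Pairs of positive excess}

The finiteness in Theorem~\ref{thm:zero}(i) fails for every rational excess $\delta>0$. Start with an independent pair $(\mu_1,\mu_2)$ of excess zero, an integer $j$ and an infinite set $S$ of density zero. Let $\nu$ be the distribution whose value at a continuous character $\vartheta$ of $\Gamma$ is $\ell_S(\vartheta(\gamma)\gamma^{-j}-1)$, where $\gamma=1+p$. It has order $\delta/2$ by \eqref{eq:log}. Enlarging $E$, choose $\beta\in E$ of valuation $\delta/2$.

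The convolutions $\nu*\mu_1$ and $\nu*\mu_2$ form an independent matched pair of excess $\delta$ with respect to $\beta\alpha_1$ and $\beta\alpha_2$. Both vanish at $\chi x^j$ for every $\chi$ of order $p^l$ with $l\in S$. So a proof of \eqref{eq:goal} when $\delta(\pi)>0$ will need more than the growth of these two $p$-adic $L$-functions and the relation \eqref{eq:matched} between them.

\begin{thebibliography}{BDGJW}

\bibitem[BDGJW]{BDGJW} D.~Barrera Salazar, M.~Dimitrov, A.~Graham, A.~Jorza and C.~Williams, \emph{On the $\GL(2n)$ eigenvariety: branching laws, Shalika families and $p$-adic $L$-functions}, arXiv:2211.08126.

\bibitem[BDW]{BDW} D.~Barrera Salazar, M.~Dimitrov and C.~Williams, \emph{On $p$-adic $L$-functions for $\GL_{2n}$ in finite slope Shalika families}, arXiv:2103.10907.

\bibitem[Ber05]{Ber} L.~Berger, \emph{Repr\'esentations de de Rham et normes universelles}, Bull. Soc. Math. France \textbf{133} (2005).

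\bibitem[BL17]{BL} K.~B\"uy\"ukboduk and A.~Lei, \emph{Integral Iwasawa theory of Galois representations for non-ordinary primes}, Math. Z. \textbf{286} (2017).

\bibitem[DJR20]{DJR} M.~Dimitrov, F.~Januszewski and A.~Raghuram, \emph{$L$-functions of $\GL_{2n}$: $p$-adic properties and non-vanishing of twists}, Compos. Math. \textbf{156} (2020).

\bibitem[Gre83]{Gre} R.~Greenberg, \emph{On the Birch and Swinnerton-Dyer conjecture}, Invent. Math. \textbf{72} (1983).

\bibitem[Hid98]{Hida} H.~Hida, \emph{Automorphic induction and Leopoldt type conjectures for $\GL(n)$}, Asian J. Math. \textbf{2} (1998).

\bibitem[JS81]{JS} H.~Jacquet and J.~Shalika, \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. \textbf{103} (1981).

\bibitem[Jan]{Jan} F.~Januszewski, \emph{Non-abelian $p$-adic Rankin--Selberg $L$-functions and non-vanishing of central $L$-values}, arXiv:1708.02616.

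\bibitem[Kim03]{Kim} H.~Kim, \emph{Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem[KS02]{KS} H.~Kim and F.~Shahidi, \emph{Functorial products for $\GL_2\times\GL_3$ and the symmetric cube for $\GL_2$}, Ann. of Math. \textbf{155} (2002).

\bibitem[Laf11]{Laf} V.~Lafforgue, \emph{Estim\'ees pour les valuations $p$-adiques des valeurs propres des op\'erateurs de Hecke}, Bull. Soc. Math. France \textbf{139} (2011).

\bibitem[LLZ10]{LLZ} A.~Lei, D.~Loeffler and S.~L.~Zerbes, \emph{Wach modules and Iwasawa theory for modular forms}, Asian J. Math. \textbf{14} (2010).

\bibitem[LR]{LR} A.~Lei and J.~Ray, \emph{Iwasawa theory of automorphic representations of $\GL_{2n}$ at non-ordinary primes}, arXiv:2010.00715.

\bibitem[Luo05]{Luo} W.~Luo, \emph{Nonvanishing of $L$-functions for $\GL(n,\mathbb{A}_\QQ)$}, Duke Math. J. \textbf{128} (2005).

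\bibitem[PR90]{PR} B.~Perrin-Riou, \emph{Th\'eorie d'Iwasawa $p$-adique locale et globale}, Invent. Math. \textbf{99} (1990).

\bibitem[Pol03]{Pol} R.~Pollack, \emph{On the $p$-adic $L$-function of a modular form at a supersingular prime}, Duke Math. J. \textbf{118} (2003).

\bibitem[RY]{RY} M.~Radziwi{\l}{\l} and L.~Yang, \emph{Non-vanishing of twists of $\GL_4(\mathbb{A}_\QQ)$ $L$-functions}, arXiv:2304.09171.

\bibitem[RW04]{RW} D.~Ramakrishnan and S.~Wang, \emph{A cuspidality criterion for the functorial product on $\GL(2)\times\GL(3)$ with a cohomological application}, Int. Math. Res. Not. (2004).

\bibitem[Roc]{Roc} R.~Rockwood, \emph{Plus/minus $p$-adic $L$-functions for $\GL_{2n}$}, arXiv:1912.09375.

\bibitem[Roh84]{Roh84} D.~Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. \textbf{75} (1984).

\bibitem[Roh88]{Roh88} D.~Rohrlich, \emph{$L$-functions and division towers}, Math. Ann. \textbf{281} (1988).

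\bibitem[Sha81]{Sha} F.~Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. \textbf{103} (1981).

\bibitem[Sin87]{Sin} W.~Sinnott, \emph{On a theorem of L.~Washington}, Ast\'erisque \textbf{147--148} (1987).

\bibitem[Spr12]{Spr} F.~Sprung, \emph{Iwasawa theory for elliptic curves at supersingular primes: a pair of main conjectures}, J. Number Theory \textbf{132} (2012).

\end{thebibliography}

\end{document}
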